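\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\hB}{\widehat{B}}

\begin{document}

\title[Metrics on Kato surfaces by summation]{Locally conformally K\"ahler
metrics\\ on Kato surfaces, by summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brunella's theorem that Kato surfaces are locally
conformally K\"ahler. The metric is a finite weighted sum of pull-backs of
one compactly supported form.
\end{abstract}

\maketitle

The purpose of this note is to give a simpler proof of the following result
of Brunella \cite{Br2}.

\begin{theorem}\label{thm}
Any Kato surface carries a locally conformally K\"ahler metric.
\end{theorem}

The general theory of these metrics can be found in \cite{OV}. All we need
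from it is that a K\"ahler form on the universal covering, on which the deck
transformations act by homotheties, defines such a metric on the surface.
Our proof produces a form of this kind, and so it also gives the corollary
drawn in \cite{Br2}.

\begin{corollary}\label{cor}
Kato surfaces have K\"ahlerian universal coverings.
\end{corollary}

Brunella's proof was extended to higher dimension in \cite{IOP} \cite{IOPR},
and reworked in \cite[\S 6]{OVV} \cite[Ch.~25]{OV}. It makes the glueing map
of the surface conformal by matching potentials. One normalizes a potential
at the fixed point of that map and joins it to a Euclidean one, passes to a
smaller fundamental domain, pushes the metric down to a current on the ball,
and joins the singular potential of this current to a Euclidean one by a
second regularized maximum.

We keep from \cite{Br2} the idea of a correction around the fixed point, and
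the final glueing. But we do not match potentials, shrink the domain, or use
currents. The metric is given by formula \eqref{sum} below, a Poincar\'e
series with finitely many terms, for which conformality is automatic. The
form that we sum is allowed to be negative near the boundary, because the
next term of the series outweighs it there.

\subsection*{Kato surfaces}

Write $B_r\subset{\mathbb C}^2$ for the open ball of radius $r$, and $B$ for
the unit ball. A Kato surface is determined by two maps \cite{Kat}
\cite{Dlo}: a composition $\pi:\hB\to B$ of blow-ups at points lying over the
origin, and an embedding $\sigma:\overline{B}\to\hB$, holomorphic up to the
boundary, such that $p=\sigma(0)$ belongs to $\pi^{-1}(0)$. (The further
conditions which make the surface minimal play no role here.) The surface $S$
results from glueing the two boundary spheres of
$\hB\setminus\sigma(\overline{B})$ by
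$$\gamma=\sigma\circ\pi .$$
Note that $\gamma$ is a holomorphic map of the whole of $\hB$ into itself, so
that it can be iterated.

Put $\hB_r=\pi^{-1}(B_r)$, and fix $s<1$ such that
$\sigma(\overline{B})\subset\hB_s$. The Schwarz Lemma gives
$\|\pi(\sigma(z))\|\le s\|z\|$, hence
\begin{equation}\label{contr}
\gamma^n(\hB)\subset\sigma(B_{s^{n-1}})\qquad\text{for every } n\ge 1 .
\end{equation}

From now on, a {\it form} is a smooth closed real $(1,1)$-form, and
{\it positive} means positive definite.

\subsection*{A compactly supported form on $\hB$}

We need a form $\alpha$ on $\hB$ such that:
\begin{enumerate}
\item[(a)] $\alpha$ has compact support, and vanishes near $p$;
\item[(b)] $\alpha\ge 0$ on $\hB_s$, and $\alpha>0$ on
$\hB_s\setminus\sigma(B_s)$.
\end{enumerate}

It is obtained with the classical device for putting a K\"ahler metric on a
blow-up \cite[Ch.~1, \S 4]{GH}. Let a form $\theta$ be positive on an open
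set $U$, let $w$ be local coordinates centred at $q\in U$, and let $\chi$ be
a cut-off function, equal to $1$ near $q$ and supported in a small
neighbourhood of $q$. For small $\varepsilon>0$,
\begin{equation}\label{pole}
\theta+\varepsilon\,\ddc(\chi\log\|w\|^2)>0\qquad\text{on } U\setminus\{q\},
\end{equation}
since the added term is semipositive near $q$, and elsewhere is small and
compactly supported. Moreover \eqref{pole} extends smoothly and positively
across the exceptional curve of the blow-up at $q$. Indeed, $\ddc\log\|w\|^2$
is the pull-back of the Fubini--Study form, which is positive along that
curve, the only direction in which the pull-back of $\theta$ degenerates.

Start from $\ddc$ of a compactly supported function on $B$ equal to $\|z\|^2$
on $B_s$, and apply \eqref{pole} at each blow-up in $\pi$. This gives a
compactly supported form $\theta$ on $\hB$, positive on $\hB_s$.

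To make it vanish near $p$, apply \eqref{pole} once more, but truncate the
pole instead of blowing it up. Write $\sigma^*\theta=\ddc\varphi$ on $B$, and
take $\chi$ with compact support in $B_s$. The function
$$u=\varphi+\varepsilon\chi\log\|z\|^2$$
is plurisubharmonic on $B\setminus\{0\}$ and tends to $-\infty$ at $0$. Let
$\kappa:{\mathbb R}\to{\mathbb R}$ be smooth, convex and nondecreasing,
constant near $-\infty$, and equal to the identity on a neighbourhood of
$\varphi(\partial B_s)$. Then $\kappa\circ u$ is smooth and plurisubharmonic
on $B$, constant near $0$, and equal to $\varphi$ near $\partial B_s$. The
form $\alpha$ equal to $\sigma_*\ddc(\kappa\circ u)$ on $\sigma(B_s)$, and to
$\theta$ elsewhere, satisfies (a) and (b).

\subsection*{Summation and glueing}

For $c>0$, set
\begin{equation}\label{sum}
\omega=\sum_{n\ge 0}c^n\,(\gamma^n)^*\alpha .
\end{equation}
By \eqref{contr} and (a) the sum is finite, so $\omega$ is a form on $\hB$.
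It satisfies $\omega=\alpha+c\,\gamma^*\omega$, and therefore
\begin{equation}\label{conf}
\omega=c\,\gamma^*\omega\qquad\text{outside the support of }\alpha .
\end{equation}

We claim that, for all large $c$, $\omega$ is positive on
$\hB\setminus\sigma(B_s)$. Since $\gamma(\hB)\subset\hB_s$, the terms with
$n\ge1$ are semipositive by (b), so that
$$\omega\ \ge\ \alpha+c\,\gamma^*\alpha\ \ge\ \alpha .$$
On $\hB_s\setminus\sigma(B_s)$ we have $\alpha>0$, and we are done. The
remaining shell $\hB\setminus\hB_s$ is embedded by $\gamma$ into
$\hB_s\setminus\sigma(B_s)$, so $\gamma^*\alpha>0$ on it. As $\alpha$
vanishes outside a compact subset of this shell, $\alpha+c\,\gamma^*\alpha$
is positive on the whole shell when $c$ is large. This proves the claim.

Finally, take $r\in(s,1)$ such that $\alpha$ is supported in $\hB_r$. The
surface $S$ is the open set $V=\hB\setminus\sigma(\overline{B}_r)$ with its
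two collars, $C=\pi^{-1}(B\setminus\overline{B}_r)$ and
$\gamma(C)=\sigma(B\setminus\overline{B}_r)$, identified by $\gamma$. Its
universal covering $\widetilde S$ is a chain of copies $V_k$ of $V$,
$k\in{\mathbb Z}$, in which $C\subset V_{k+1}$ is identified with
$\gamma(C)\subset V_k$. By \eqref{conf}, the K\"ahler forms $c^{-k}\omega$ on
the $V_k$ agree on the overlaps. They define a K\"ahler form on
$\widetilde S$, which the generator $g:V_k\to V_{k+1}$ of the deck group
multiplies by $1/c$. Theorem \ref{thm} and Corollary \ref{cor} are proved.

\subsection*{Remark}

Let $I(S)$ be the set of $\lambda\in(0,1)$ such that $\widetilde S$ carries a
K\"ahler form $\Omega$ with $g^*\Omega=\lambda\Omega$ \cite[Rem.~9]{Br1}. As
in \cite{Br2}, we have found that it contains all small $\lambda$. Brunella
asked there whether $I(S)$ is an interval; the analogous statement for taming
locally conformally symplectic forms is proved in \cite{AD}. Formula
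\eqref{sum} shows that the answer is yes.

Indeed, suppose that $\Omega=b\,g^*\Omega$, and let $c>b$. The inclusion of
$V=V_0$ in $\widetilde S$ extends to an open embedding of
$\hB\setminus\{p\}$ \cite[\S 2]{IOPR}. So we may regard $\Omega$ as a
K\"ahler form on $\hB\setminus\{p\}$, with $\Omega=b\,\gamma^*\Omega$ on $C$.
A closed positive $(1,1)$-current on $B\setminus\{0\}$ extends to a closed
positive current on $B$ \cite{Har}. Hence $\sigma^*\Omega=\ddc\varphi$, with
$\varphi$ smooth outside $0$ and plurisubharmonic on $B$, in particular
bounded above near $0$. The truncation used above therefore applies, and
gives a form $\eta\ge0$ on $\hB$, vanishing near $p$ and equal to $\Omega$
outside $\sigma(B_s)$. The form $\alpha=\eta-b\,\gamma^*\eta$ vanishes near
$p$ and on $C$, and for this $\alpha$ the sum \eqref{sum} is
$$\omega=\eta+(c-b)\sum_{n\ge1}c^{n-1}(\gamma^n)^*\eta\ \ge\ \eta .$$
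Thus $\omega$ is K\"ahler on $V$ and satisfies \eqref{conf}, and the same
glueing gives $1/c\in I(S)$.

\end{document}
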